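\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\XM}{\mathcal{X}}
\newcommand{\TM}{\mathcal{T}}
\newcommand{\OM}{\mathcal{O}}
\newcommand{\cpc}{\operatorname{cap}}

\begin{document}

\title{A Short Proof of Exponential Convergence of Entropy Rate
Approximations in Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Travers proved that the block estimates of the entropy rate of a finite
hidden Markov model converge exponentially fast when its states are
path-mergeable. We derive this theorem, with a rate at least as good as his,
from a single contraction inequality for an average of channel capacities.
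A separate short argument, which gives no formula for the rate, shows that
the convergence is exponential for every finite hidden Markov model.
\end{abstract}

\section{Introduction}

A hidden Markov model (HMM) consists of a Markov chain $(S_t)$ that is not
observed and a sequence of symbols $(X_t)$ that it emits. The entropy rate
$h$ of the symbols has been studied since Blackwell \cite{Bla}. For lack of a
general formula, one usually approximates it by the block estimates
\[
h(t)=H(X_t\mid X_1,\dots,X_{t-1}),
\]
which decrease to $h$. The question is how quickly they do so.

Birch \cite{Bir} obtained an exponential bound for functions of Markov chains
with positive transition probabilities. Later bounds cover positive emission
probabilities \cite{Pfi}, the setting in which Han and Marcus study
analyticity \cite{HM}, and unifilar models \cite{TC}. Travers \cite{Tra}
proved exponential convergence, with an explicit rate, for models that are
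\emph{path-mergeable}: any two states can reach a common state while emitting
a common word. His proof passes to a block model, constructs its output
backward in time, and isolates a set of good words by a large deviation
estimate. It then couples two conditioned chains along each good word and
converts the resulting total variation bound into an entropy bound. The
related question of almost sure forgetting of the initial state is treated in
\cite{CL,LS}.

Here we prove Travers's theorem without any of these steps. Each word $w$
defines a channel from the state before $w$ to the symbol after $w$. The mean
capacity of this channel over words of length $t$ is an upper bound for
$h(t+1)-h$. Prefixing a word to $w$ never raises the capacity, and one
reasonably likely prefix lowers it by a fixed factor. So the mean capacity
decays geometrically.

We keep two ideas from \cite{Tra}: flag words, and the choice of the flag of
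the state most likely to emit $w$. The first inequality of the proof is
Birch's, and the contraction rests on Doeblin's classical decomposition of a
stochastic matrix (see \cite{MS}). Our contribution is to apply these to the
mean capacity, which satisfies a closed recursive inequality.

We also give an independent proof of exponential convergence that needs no
path-mergeability. It adapts the method of Benoist, Fraas, Pautrat and
Pellegrini \cite{BFPP}, who combine martingale convergence with
submultiplicativity of exterior squares to study quantum trajectories under a
purification hypothesis. We avoid such a hypothesis by restricting the
matrices to the subspace that the output can detect. The case of general
finite HMMs is not covered in \cite{Tra}, and we know of no earlier proof of
it.

Section~\ref{sec:def} sets up the notation. Sections~\ref{sec:flag}
and~\ref{sec:pm} contain the whole proof of Travers's theorem for
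edge-emitting models. Section~\ref{sec:all} gives the extension to all finite
models, and Section~\ref{sec:state} transfers the results to state-emitting
models.

\section{Definitions and Notation}\label{sec:def}

We write $X_m^n$ for $X_m,\dots,X_n$, $|w|$ for the length of a word $w$, and
$\lambda$ for the empty word. Logarithms are to base $2$.

\subsection{The Entropy Rate and Channel Capacity}

For a stationary process over a finite alphabet, put
$h(t)=H(X_t\mid X_1^{t-1})$ and $h=\lim_t h(t)$.

A \emph{channel} is a finite, possibly rectangular, stochastic matrix $K$.
Its \emph{capacity} $\cpc(K)$ is the maximum, over input distributions, of
the mutual information between input and output. We use two textbook facts
\cite[Theorems 2.7.4 and 2.8.1]{CT}. Mutual information is convex in the
channel, and hence so is $\cpc$. By the data processing inequality,
$\cpc(BK)\le\cpc(K)$ for channels $B$ and $K$.

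Suppose that all entries in one column of $B$ are at least $q\in[0,1]$. Then
$B=qE+(1-q)B'$, where $E$ has ones in that column and zeros elsewhere, and
$B'$ is a channel. The rows of $EK$ coincide, so $\cpc(EK)=0$, and the two
facts give
\begin{equation}\label{eq:doeblin}
\cpc(BK)\le(1-q)\cpc(K).
\end{equation}

\subsection{Hidden Markov Models}

\begin{definition}
An \emph{edge-emitting HMM} is given by a finite state set $\SM$, a finite
alphabet $\XM$, and nonnegative $\SM\times\SM$ matrices $\TM^{(x)}$,
$x\in\XM$, with stochastic sum $\TM$. When $S_t=i$, the event
$\{X_t=x,\ S_{t+1}=j\}$ has probability $\TM^{(x)}_{ij}$, regardless of the
earlier history.
\end{definition}

As in \cite{Tra}, $\TM$ is assumed irreducible. Its stationary distribution
$\pi$ is then positive, and $\P$ denotes the law of the stationary process
$(S_t,X_t)_{t\in\mathbb Z}$. For $w=x_0\cdots x_{t-1}$ let
$\TM^{(w)}=\TM^{(x_0)}\cdots\TM^{(x_{t-1})}$ and
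\[
\P_i(w)=\sum_j\TM^{(w)}_{ij},\qquad
\P(w)=\sum_i\pi_i\P_i(w),\qquad
\SM(w)=\{i:\P_i(w)>0\}.
\]
Thus $\P_i(w)$ is the probability of emitting $w$ from state $i$.

Given $S_0$, the symbols before time $0$ are independent of the remaining
symbols. Hence
$h(t+m+1)=H(X_t\mid X_{-m}^{t-1})\ge H(X_t\mid X_0^{t-1},S_0)$ for all
$m\ge0$. Letting $m\to\infty$ gives Birch's inequality \cite{Bir}:
\begin{equation}\label{eq:birch}
0\le h(t+1)-h\le I(S_0;X_t\mid X_0^{t-1}).
\end{equation}

\subsection{Path-Mergeability}

Let $\delta_i(w)=\{j:\TM^{(w)}_{ij}>0\}$. The next two notions come from
\cite{Tra}.

\begin{definition}
An HMM is \emph{path-mergeable} if for all distinct states $i,j$ some word
$v$ satisfies $\delta_i(v)\cap\delta_j(v)\ne\emptyset$. A word $y$ with
$\P(y)>0$ is a \emph{flag word} for the state $k$ if $k\in\delta_i(y)$ for
all $i\in\SM(y)$.
\end{definition}

The hypothesis of \cite[Theorem 2]{Tra}, that the block model $M^n$ is
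flag-state, means that every state has a flag word of length $n$.

\section{Results for Edge-Emitting HMMs}

The proof of Travers's theorem has two parts.
\begin{enumerate}
\item If every state has a flag word of length $n$, then the mean capacity
contracts every $n$ steps.
\item A path-mergeable model has such flag words.
\end{enumerate}

\subsection{Under the Flag-Word Assumption}\label{sec:flag}

Suppose that each state $k$ has a flag word $y_k$ of length $n\ge1$. Define
the positive numbers
\[
p_k=\P(X_0^{n-1}=y_k\mid S_n=k),\qquad
q_k=\min_{i\in\SM(y_k)}\frac{\TM^{(y_k)}_{ik}}{\P_i(y_k)},\qquad
\gamma=\min_k\pi_kp_kq_k .
\]

\begin{theorem}\label{thm:flag}
For every $t\ge0$,
\[
h(t+1)-h\le(1-\gamma)^{\lfloor t/n\rfloor}\log|\XM| .
\]
\end{theorem}

\begin{proof}
For a word $w$ with $\P(w)>0$, let $c(w)$ be the capacity of the channel
\[
K_w(i,x)=\frac{\P_i(wx)}{\P_i(w)},\qquad i\in\SM(w),\ x\in\XM .
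\]
Put $c(w)=0$ for all other words, and let $c_t=\sum_{|w|=t}\P(w)c(w)$. Given
$X_0^{t-1}=w$, the channel from $S_0$ to $X_t$ is $K_w$. So \eqref{eq:birch}
gives
\[
h(t+1)-h\le c_t\le\log|\XM|,
\]
and it suffices to prove that $c_{t+n}\le(1-\gamma)c_t$.

Fix $w$ with $\P(w)>0$. For every word $u$ with $\P(uw)>0$ we have
$K_{uw}=B_uK_w$, where
\[
B_u(i,j)=\frac{\TM^{(u)}_{ij}\,\P_j(w)}{\P_i(uw)},\qquad
i\in\SM(uw),\ j\in\SM(w).
\]
The matrix $B_u$ is a channel, so $c(uw)\le c(w)$.

Now choose a state $k$ that maximizes $\P_k(w)$, and write $y=y_k$. Since
$\P_k(w)\ge\P(w)$,
\[
\P(yw)\ge\pi_kp_k\P_k(w)\ge\pi_kp_k\P(w).
\]
Since $\P_i(yw)\le\P_i(y)\P_k(w)$, every entry in column $k$ of $B_y$ is at
least $q_k$. Therefore $c(yw)\le(1-q_k)c(w)$, by \eqref{eq:doeblin}.
Stationarity gives $\sum_{|u|=n}\P(uw)=\P(w)$, and so
\[
\sum_{|u|=n}\P(uw)c(uw)
\le\bigl[\P(w)-q_k\P(yw)\bigr]c(w)
\le(1-\gamma)\P(w)c(w).
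\]
Summing over the words $w$ of length $t$ gives $c_{t+n}\le(1-\gamma)c_t$.
\end{proof}

\subsection{Under the Path-Mergeable Assumption}\label{sec:pm}

The following lemma corresponds to \cite[Lemma 5]{Tra}. We replace the
algorithm used there by an extremal choice.

\begin{lemma}\label{lem:flag}
In a path-mergeable HMM, every state has flag words of all sufficiently large
lengths.
\end{lemma}

\begin{proof}
Consider the pairs $(y,k)$ such that $k\in\delta_l(y)$ for at least one state
$l$, and let
\[
D(y,k)=\{i\in\SM(y):k\notin\delta_i(y)\}.
\]
If $k'\in\delta_k(v)$, then $(yv,k')$ is again such a pair, and
$D(yv,k')\subseteq D(y,k)$.

Choose a pair with $|D(y,k)|$ minimal. Suppose that $i\in D(y,k)$, and take
$j\in\delta_i(y)$. Path-mergeability provides a word $v$ and a state
$k'\in\delta_j(v)\cap\delta_k(v)$. Then $i\notin D(yv,k')$, contradicting
minimality. So $D(y,k)=\emptyset$, that is, $y$ is a flag word for $k$. By
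irreducibility and the inclusion above, every state has a flag word.

Finally, if $y$ is a flag word for $k$, stationarity provides a symbol $x$
with $\P(xy)>0$. Any path emitting $xy$ enters $\SM(y)$ after one step, so
$xy$ is also a flag word for $k$.
\end{proof}

To state the main theorem we recall the constants of \cite{Tra} for the block
model $M^n$:
\begin{gather*}
p_*=\min_kp_k,\qquad q_*=\min_kq_k,\qquad r_*=\min_{i,j}\pi_i/\pi_j,\qquad
\eta=\frac{p_*r_*}{2|\SM|},\\
\alpha=\max\bigl\{e^{-2\eta^2},\,(1-q_*^2)^\eta\bigr\}<1 .
\end{gather*}

\begin{theorem}[{Travers \cite[Theorems 1 and 2]{Tra}}]\label{thm:main}
If every state has a flag word of length $n\ge1$, then
\[
\limsup_{t\to\infty}\{h(t)-h\}^{1/t}\le\alpha^{1/n}.
\]
In particular, the block estimates of a path-mergeable HMM converge
exponentially fast.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:flag} and Lemma~\ref{lem:flag}, we need only check that
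$1-\gamma\le\alpha$. We have $\pi_k\ge r_*/|\SM|$ for all $k$, so
$\gamma\ge2\eta q_*$ and $1-\gamma\le e^{-2\eta q_*}$. If $q_*\ge\eta$, this
is at most $e^{-2\eta^2}$. Otherwise $q_*<\eta\le1/2$, so that
$e^{-2q_*}\le(1+2q_*)^{-1}\le1-q_*^2$ and
$e^{-2\eta q_*}\le(1-q_*^2)^\eta$.
\end{proof}

\begin{remark}
The condition in \cite{Tra} that $n$ be coprime to the period of $\TM$ is not
needed. The rate $1-\gamma$ can also be noticeably better than $\alpha$. For
the three-state model of \cite[Example 1]{Tra}, take $n=1$, $y_1=b$ and
$y_2=y_3=a$. Then $1-\gamma=13/14\approx0.929$, whereas
$\alpha=e^{-1/162}\approx0.994$.
\end{remark}

\subsection{Without the Path-Mergeable Assumption}\label{sec:all}

Theorem~\ref{thm:main} is now fully proved. This subsection is independent of
the previous two, and shows that the hypothesis can be dropped if no formula
for the rate is wanted.

\begin{theorem}\label{thm:all}
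For every finite edge-emitting HMM there are $C<\infty$ and $\rho<1$ such
that $h(t)-h\le C\rho^t$ for all $t\ge1$.
\end{theorem}

\begin{proof}
Below, $C$ denotes constants that depend only on the model, and the norm of a
vector or matrix is the sum of the absolute values of its entries. Let $g_w$
be the column vector $(\P_i(w))_{i\in\SM}$, and write
$f\wedge g=fg^{\top}-gf^{\top}$. Let $V$ be the linear span of the matrices
$g_u\wedge g_v$, taken over all words $u,v$. The linear map
$L_w\colon Z\mapsto\TM^{(w)}Z(\TM^{(w)})^{\top}$ sends $g_u\wedge g_v$ to
$g_{wu}\wedge g_{wv}$, so it preserves $V$. Let $\|L_w\|$ be its operator
norm \emph{on $V$}, taken to be $0$ if $V=\{0\}$, and put
\[
a_t=\sum_{|w|=t}\|L_w\|^{1/2}.
\]
Since $L_{uw}=L_uL_w$, we have $a_{s+t}\le a_sa_t$. We shall show that
$a_t\to0$ and that $h(t+1)-h\le Ca_t$. This suffices, because $a_m\le1/2$
implies $a_t\le2^{-\lfloor t/m\rfloor}\max_{s<m}a_s$.

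\medskip\noindent\emph{Step 1: $a_t\to0$.}
The vector $F_t$ with entries $\P(S_0=i\mid X_0^{t-1})/\pi_i$ is a bounded
martingale, so it converges in $L^1$. On the event $X_0^{t-1}=w$ it equals
$g_w/\P(w)$. Put $e_{w,u}=g_{wu}-\P(u\mid w)g_w$, where
$\P(u\mid w)=\P(wu)/\P(w)$ and $0/0=0$. For each fixed $u$,
\[
\sum_{|w|=t}\|e_{w,u}\|
=\E\Bigl[\|F_{t+|u|}-F_t\|\,;\ X_t^{t+|u|-1}=u\Bigr]\longrightarrow0 .
\]
Because $g_w\wedge g_w=0$,
\[
g_{wu}\wedge g_{wv}=e_{w,u}\wedge g_{wv}+\P(u\mid w)\,g_w\wedge e_{w,v}.
\]
As $0\le g_{wv}\le g_w$, the norm of this matrix is at most
$2\|g_w\|(\|e_{w,u}\|+\|e_{w,v}\|)$. Since $\sum_{|w|=t}\|g_w\|=|\SM|$, the
Cauchy--Schwarz inequality gives, for fixed $u$ and $v$,
\[
\sum_{|w|=t}\|L_w(g_u\wedge g_v)\|^{1/2}\longrightarrow0 .
\]
Finitely many of the matrices $g_u\wedge g_v$ form a basis $Z_1,\dots,Z_d$ of
$V$, and $\|L_w\|^{1/2}\le C\sum_r\|L_wZ_r\|^{1/2}$. Hence $a_t\to0$.

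\medskip\noindent\emph{Step 2: $h(t+1)-h\le Ca_t$.}
Fix $w$ of length $t$ with $\P(w)>0$. Let $J$ be the law of $(S_0,X_t)$ given
$X_0^{t-1}=w$, and let $J'$ be the product of its marginals. Then
\[
J(i,x)-J'(i,x)
=\frac{\pi_i\P_i(wx)}{\P(w)}-\frac{\pi_i\P_i(w)\P(wx)}{\P(w)^2}
=\frac{\pi_i}{\P(w)^2}\sum_j\pi_j\,(g_{wx}\wedge g_w)_{ij}.
\]
Since $g_{wx}\wedge g_w=L_w(g_x\wedge g_\lambda)$, this is at most
$C\|L_w\|/\P(w)^2$ in absolute value. The function $\xi\log\xi$ is H\"older
continuous of exponent $1/2$ on $[0,1]$, its derivative being square
integrable. Therefore
\[
I(S_0;X_t\mid X_0^{t-1}=w)=H(J')-H(J)\le C\,\|L_w\|^{1/2}/\P(w).
\]
Multiply by $\P(w)$, sum over $w$, and apply \eqref{eq:birch}.
\end{proof}

\begin{remark}
This proof uses irreducibility only to know that $\pi>0$. It applies to any
stationary finite HMM once the states of stationary probability zero are
deleted.
\end{remark}

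\section{Relation to State-Emitting HMMs}\label{sec:state}

A \emph{state-emitting HMM} has a transition matrix $\TM$ and a stochastic
matrix $\OM$, and emits the symbol $x$ with probability $\OM_{jx}$ at each
visit to the state $j$. Here $\delta_i(w)$ is the set of $j$ for which
$\P(X_1^{|w|}=w,\ S_{|w|}=j\mid S_0=i)>0$, and path-mergeability and flag
words are defined from these sets as before.

Form the edge-emitting model with $\TM^{(x)}_{ij}=\TM_{ij}\OM_{jx}$, as in
\cite{Tra}. From any initial state, its sequence $(S_0^t,X_0^{t-1})$ has the
same law as the sequence $(S_0^t,X_1^t)$ of the original model. The two
models therefore have the same sets $\delta_i(w)$ and the same estimates
$h(t)$. Consequently Theorems~\ref{thm:flag}, \ref{thm:main}
and~\ref{thm:all} hold for state-emitting HMMs, with the constants computed
in the associated edge-emitting model.

\end{document}
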